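\documentclass[11pt, reqno]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\genus}{genus}

\begin{document}
\title{A short construction of minimal equatorial fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of J. Bernstein and D. Ketover (2026) that embedded non-orientable minimal surfaces of arbitrarily large genus and Euler number span a great circle in $\mathbb{S}^3$. The geodesic hexagon underlying their construction projects centrally onto the boundary of a convex lune. By an argument of Rad\'o, Morrey's least-area disk is then a radial graph. Its embeddedness and symmetry follow without the theory of Meeks-Yau.
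\end{abstract}
\maketitle

\section{Introduction}

Minimal surfaces in $\mathbb{S}^3$ spanning a great circle are the links of the cones that govern boundary regularity for minimal hypersurfaces in $\mathbb{R}^4$. In 1979, R. Hardt and L. Simon \cite{HS} proved that hemispheres are the only embedded orientable examples. An embedded M\"obius band $\overline{\tau}_{1,2}$ had already appeared in the work of B. Lawson \cite{L} (1970), and in 1990 Hardt and H. Rosenberg \cite{HR} asked whether it is the only embedded non-orientable one.

Regard $\mathbb{S}^3$ as the unit sphere of $\mathbb{C}^2$, with coordinates $(z,w)$, and consider the great circles $C=\{w=0\}$ and $C^*=\{z=0\}$. A connected non-orientable surface $\Sigma$ with boundary $C$ has \emph{genus} $1-\chi(\Sigma)$. Its \emph{Euler number} $e(\Sigma)$ is its slope on the boundary of a thin tube about $C$, that is, the degree of its inward unit conormal $\nu:C\to C^*$.

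J. Bernstein and D. Ketover \cite{BK} settled the question of Hardt-Rosenberg as follows:

\begin{thm}[Bernstein-Ketover (2026)]\label{main}
For every integer $k\geq1$ and every odd $m\geq3$, the sphere $\mathbb{S}^3$ contains an embedded non-orientable minimal surface $\tilde{\xi}_{k,m}$ with these properties:
\begin{enumerate}[(i).]
\item Its boundary is $C$.
\item Its genus is $mk+1$ and its Euler number is $2(k+1)$.
\item Its area is strictly less than that of the immersed Lawson band $\overline{\tau}_{1,2(k+1)}$.
\item Its full symmetry group is a dihedral group $\mathbb{D}_{m(k+1)}\subset SO(4)$, of order $2m(k+1)$.
\item It contains $m(k+1)$ halves of great circles, which end orthogonally on $C$ at $2m(k+1)$ equally spaced points.
\item For fixed $k$, it converges to $\overline{\tau}_{1,2(k+1)}$ as a varifold when $m\to\infty$.
\end{enumerate}
\end{thm}

In this paper we give a simpler proof of Theorem \ref{main}. To our knowledge, the only earlier proof is the one in \cite{BK}.

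In both proofs the surface is a union of copies of a minimal disk spanning a geodesic hexagon $\Gamma$. The main difficulty is that this disk must be embedded and invariant under an involution $\iota$ of $\Gamma$. Bernstein-Ketover cut out a chamber using hemispheres and pieces of the Lawson band, check that it is mean convex, and apply an existence theorem for embedded minimal disks there. They obtain the invariance from the equivariant theory of W. Meeks and S.-T. Yau (see \cite{MY1,MY2}). They then reflect inductively and show that the result closes up.

Our starting point is that $\Gamma$ looks convex from one point. Two of its edges lie on $C$, and from the point of $C$ midway between them, $\Gamma$ projects monotonically onto the boundary of a convex lune. Consequently the ordinary least-area disk is a radial graph over the lune, and so it is embedded. Its image under $\iota$ is a second graph over the same lune, and taking the maximum of the two shows that they agree. No chamber, embedded existence theory or equivariant theory is needed. The induction also disappears: the copies of the disk lie in tetrahedra with disjoint interiors, and it suffices to count how many meet at each point.

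The hexagon, the involution, the comparison surface for (iii) and the plan for (vi) are all taken from \cite{BK}. The graph argument is that of T. Rad\'o \cite{R} for curves in $\mathbb{R}^3$ with a convex parallel or central projection (see also Meeks \cite{Me}). Lawson \cite{L} used it in $\mathbb{S}^3$ to exclude branch points, and he also confined patches to convex hulls. Exchanging pieces of two minimizers and rounding the crease is the idea behind \cite{MY1,MY2}, and for graphs it is standard and elementary. We note that N. Kapouleas and D. Wiygul \cite{KW} proved that the hexagonal patches of J. Choe and M. Soret \cite{CS} are graphs with respect to a Killing field. Their argument starts from an embedded disk supplied by Meeks-Yau.

Section \ref{prelim} fixes notation and states the classical results that we use. Section \ref{proofsection} contains the proof of Theorem \ref{main}, and Section \ref{questions} poses a question.

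\section{The Lawson bands and the Plateau problem}\label{prelim}

Throughout, $n=k+1\geq 2$ and $N=mn$. For $s\in\mathbb{R}$ put
\begin{equation}
A_s=(e^{\pi is/N},0)\in C,\qquad B_s=(0,e^{2\pi is/m})\in C^*.
\end{equation}
These have periods $2N$ and $m$, respectively. We write $XY$ for the shortest geodesic from $X$ to $Y$, and $XYZ\cdots$ for broken geodesics.

The Lawson band $\overline{\tau}=\overline{\tau}_{1,2n}$ consists of the points $(e^{ix}\sin t,e^{2inx}\cos t)$ with $x\in\mathbb{R}$ and $0\leq t\leq\pi/2$. It is minimal (\cite{L}, Section 7). Setting $x=\pi s/N$, we parameterize it by
\begin{equation}
\Phi(s,t)=\sin t\,A_s+\cos t\,B_s,\qquad s\in\mathbb{R}/2N\mathbb{Z},\quad 0\leq t\leq\pi/2.
\end{equation}
The map $\Phi$ is an embedding on $\{t>0\}$.

\subsection{Symmetries}
For $j\in\mathbb{Z}$ define elements of $SO(4)$ by
\begin{equation}
h(z,w)=(e^{\pi i/N}z,e^{2\pi i/m}w),\qquad r_j(z,w)=h^{2j}(\overline{z},\overline{w}).
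\end{equation}
On the indices of both $A_s$ and $B_s$, the map $h$ acts by $s\mapsto s+1$ and $r_j$ acts by $s\mapsto 2j-s$. In particular $r_j$ is the half-turn about the great circle through $A_j$ and $B_j$. The maps $h^{2j}$ and $r_j$ form a dihedral group $G\cong\mathbb{D}_N$ of order $2N$.

\subsection{Least-area disks}
Let $D\subset\mathbb{C}$ be the open unit disk. For a simple closed geodesic polygon $\Gamma\subset\mathbb{S}^3$, let $\mathcal{C}(\Gamma)$ be the class of continuous $W^{1,2}$ maps $\overline{D}\to\mathbb{S}^3$ whose boundary values parameterize $\Gamma$ weakly monotonically. We use three classical facts.
\begin{enumerate}[(a)]
\item (Morrey \cite{Mo}; see also \cite{L}, Section 4.) The Dirichlet energy has a minimizer in $\mathcal{C}(\Gamma)$. Every minimizer $f$ also minimizes area in $\mathcal{C}(\Gamma)$ and maps $\partial D$ homeomorphically onto $\Gamma$. In $D$ it is real analytic, weakly conformal and harmonic: $\Delta f=-|\nabla f|^2f$.
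\item (Heinz-Hildebrandt \cite{HH}; \cite{L}, Proposition 3.1.) Such an $f$ is smooth up to each open edge of $\Gamma$. It continues across the edge as a weakly conformal harmonic map, by reflection in the domain and the half-turn about the edge in $\mathbb{S}^3$.
\item (\cite{SU}, Theorem 3.6.) A harmonic map $D\setminus\{0\}\to\mathbb{S}^3$ of finite energy extends to a smooth, hence real analytic, harmonic map on $D$.
\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{proofsection}

\subsection{Set up}
For $j\in\mathbb{Z}/2N\mathbb{Z}$ let $\lambda_j=B_jA_jA_{j+1}B_{j+1}$. The hexagon of \cite{BK} is
\begin{equation}\label{hexagon}
\Gamma=\lambda_0\cup\lambda_m=B_0A_0A_1B_1A_{m+1}A_mB_0.
\end{equation}
Its angles are $\pi/2$ at the four vertices on $C$ and $\pi/n$ at $B_0$ and $B_1$. It is not contained in a great sphere, and it lies on the boundary of the tetrahedron
\begin{equation}
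T=\{\sin t\,A_a+\cos t\,B_b\;|\;0\leq a\leq m+1,\ 0\leq b\leq1,\ 0\leq t\leq\pi/2\}.
\end{equation}

\begin{lemma}\label{count}
Let $j$ range over the $N$ even residues modulo $2N$.
\begin{enumerate}
\item The interior of each tetrahedron $h^j(T)$ is disjoint from the other tetrahedra.
\item For $l\in\mathbb{Z}$, the number of hexagons $h^j(\Gamma)$ through a point is one if the point is interior to $A_lA_{l+1}$, at most two if it lies on $A_lB_l\setminus\{B_l\}$, and $2n$ if it is $B_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $h^j(T)$ meets $\Int T$. Comparing $w$-coordinates shows that $m$ divides $j$, and hence $2m$ divides $j$. Since $m+1<2m$, comparing $z$-coordinates gives $j=0$. This proves (1).

Since $m$ is odd, each $\lambda_l$ occurs in exactly one of the hexagons $h^j(\Gamma)=\lambda_j\cup\lambda_{j+m}$. The first two kinds of points in (2) lie only on $\lambda_l$, and only on $\lambda_{l-1}$ and $\lambda_l$, respectively. Finally, $B_l\in h^j(\Gamma)$ exactly when $j\equiv l$ or $j\equiv l-1$ modulo $m$, and each congruence has $n$ even solutions.
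\end{proof}

Let $p=(m+1)/2$, an integer with $1<p<m$, and put
\begin{equation}
q=A_p,\qquad \iota=r_p\in G.
\end{equation}
Then $q\in\partial T\setminus\Gamma$. Since $\iota(A_s)=A_{m+1-s}$ and $\iota(B_s)=B_{1-s}$, we have $\iota(\Gamma)=\Gamma$. In the coordinates $x_1+ix_2=e^{-\pi ip/N}z$ and $x_3+ix_4=e^{-\pi i/m}w$,
\begin{equation}
q=(1,0,0,0),\qquad \iota(x)=(x_1,-x_2,x_3,-x_4),
\end{equation}
and
\begin{equation}
T=\{x\in\mathbb{S}^3\;|\;\alpha x_1\pm x_2\geq0,\ \beta x_3\pm x_4\geq0\}.
\end{equation}
Here $\alpha=\tan(\pi p/N)$ and $\beta=\tan(\pi/m)$, both angles being at most $\pi/3$. We call the four linear functions defining $T$ its \emph{face functions}. Note that $x_1+x_3>0$ on $T$.

Let $\Pi$ be the central projection from $q$ to the great sphere $\mathbb{S}^2=\{x_1=0\}$:
\begin{equation}
\Pi(\cos t\,q+\sin t\,\omega)=\omega\qquad\text{for }\omega\in\mathbb{S}^2,\ 0<t<\pi.
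\end{equation}
It maps $\Int T$ into the open lune $\Omega=\{|x_4|<\beta x_3\}\subset\mathbb{S}^2$. The edges $A_0A_1$ and $A_mA_{m+1}$ lie on $C$ on opposite sides of $q$, so $\Pi$ collapses them to the two corners $(0,\mp1,0,0)$ of $\Omega$. It maps $A_1B_1A_{m+1}$ and $A_mB_0A_0$ homeomorphically onto the two sides of $\Omega$. Thus
\begin{equation}\label{key}
\Pi\text{ maps }\Gamma\text{ weakly monotonically onto }\partial\Omega.
\end{equation}

\subsection{The fundamental patch is a graph}
We first choose a minimizer in $T$. A circle has a $1$-Lipschitz retraction onto any arc contained in a semicircle: fold it onto the semicircle, then move each point to the nearest point of the arc. Applying such retractions to $\arg z$ and $\arg w$, with $|z|$ and $|w|$ unchanged, gives a $1$-Lipschitz retraction $\mathbb{S}^3\to T$. Composing with it does not increase energy. So there is an energy minimizer $f\in\mathcal{C}(\Gamma)$ with
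\begin{equation}
\mathcal{P}:=f(\overline{D})\subset T.
\end{equation}
For each face function $\ell$, the function $\ell\circ f$ is nonnegative, superharmonic by (a), and not identically zero. Hence it is positive in $D$, and $f(D)\subset\Int T$. In particular $\pm q\notin\mathcal{P}$.

\begin{prop}\label{graph}
The map $F=\Pi\circ f$ is a diffeomorphism from $D$ onto $\Omega$.
\end{prop}

\begin{proof}
Suppose $dF$ is singular at $\zeta_0\in D$. Then some nonzero linear function $\ell(x_2,x_3,x_4)$ vanishes at $F(\zeta_0)$ and on the image of $dF(\zeta_0)$. Put
\begin{equation}
u=(x_1+x_3)\circ f>0,\qquad v=(\ell\circ f)/u.
\end{equation}
The function $v$ has the same sign as $\ell\circ F$, and $v$ and $\nabla v$ vanish at $\zeta_0$. By (a) it solves $\operatorname{div}(u^2\nabla v)=0$.

The great circle $\{\ell=0\}$ passes through a point of $\Omega$. So it either crosses each side of $\Omega$ once, or passes through both corners and separates the two sides. In both cases $\{\ell>0\}$ and $\{\ell<0\}$ each meet $\partial\Omega$ in a single arc. By \eqref{key}, the subsets $\{v>0\}$ and $\{v<0\}$ of $\overline{D}$ each meet $\partial D$ in a single arc. Every component of either set meets $\partial D$, by the maximum principle. Hence both sets are connected.

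On the other hand, $v$ is analytic and not identically zero, so its leading Taylor term at $\zeta_0$ is a harmonic polynomial of degree at least two. There are therefore four short segments issuing from $\zeta_0$ on which $v$ has alternating signs. Joining the two positive ones within $\{v>0\}$ produces a Jordan curve through $\zeta_0$ that separates the two negative ones. This contradicts the connectedness of $\{v<0\}$.

Thus $F:D\to\Omega$ is a local diffeomorphism. It is proper, because it is continuous on $\overline{D}$ and maps $\partial D$ to $\partial\Omega$. So it is a covering of the simply connected domain $\Omega$, and hence a diffeomorphism.
\end{proof}

It follows that $f$ is an immersion on $D$ and is injective on $\overline{D}$. Moreover
\begin{equation}
\mathcal{P}\setminus\Gamma=\{\cos\rho(\omega)\,q+\sin\rho(\omega)\,\omega\;|\;\omega\in\Omega\}
\end{equation}
for a smooth function $\rho:\Omega\to(0,\pi/2)$ that is bounded away from zero.

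\begin{prop}\label{invariant}
The patch satisfies $\iota(\mathcal{P})=\mathcal{P}$.
\end{prop}

\begin{proof}
The radial graph of a function $u$ on $\Omega$ has area
\begin{equation}
\mathcal{A}(u)=\int_\Omega L(u,\nabla u),\qquad L(u,\eta)=|\sin u|\sqrt{\sin^2u+|\eta|^2}.
\end{equation}
Since $\mathcal{A}(\rho)$ is finite, $\rho\in W^{1,1}(\Omega)$. For $\varphi\in C_c^\infty(\Omega)$, the graph of $\rho+\varphi$, parameterized through $F$, agrees with $f$ near $\partial D$ and so belongs to $\mathcal{C}(\Gamma)$. Thus $\mathcal{A}(\rho)\leq\mathcal{A}(\rho+\varphi)$. As $0\leq L\leq1+|\eta|$, the functional $\mathcal{A}$ is continuous on $W^{1,1}(\Omega)$. Hence $\rho$ minimizes $\mathcal{A}$ in the class $\rho+W_0^{1,1}(\Omega)$.

We must show that $\rho'=\rho\circ\iota$ equals $\rho$. Above each point of $\partial\Omega$ other than the corners, the compact set $\mathcal{P}$ has just one point, and that point lies on $\Gamma$. So $\rho$ extends continuously to the open sides of $\Omega$, with values determined by $\Gamma$. Since $\iota(\Gamma)=\Gamma$, the functions $\rho$ and $\rho'$ have the same trace. Therefore $\rho^+=\max(\rho,\rho')$ and $\rho^-=\min(\rho,\rho')$ belong to the class above, and
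\begin{equation}
\mathcal{A}(\rho^+)+\mathcal{A}(\rho^-)=\mathcal{A}(\rho)+\mathcal{A}(\rho')=2\mathcal{A}(\rho).
\end{equation}
Hence $\rho^+$ is also a minimizer.

Suppose $\rho-\rho'$ is not identically zero. Being odd under $\iota$, it changes sign. It solves a linear elliptic equation, because $\rho$ and $\rho'$ both solve the Euler-Lagrange equation of $\mathcal{A}$. Apply the Hopf lemma in a small disk contained in $\{\rho>\rho'\}$ that touches $\{\rho=\rho'\}$ inside $\Omega$. Near the touching point, $\nabla\rho\neq\nabla\rho'$ and $\{\rho=\rho'\}$ is a smooth arc $\sigma$. For $\varphi\geq0$ supported near that point and positive at it, integrating by parts on both sides of $\sigma$ gives
\begin{equation}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\mathcal{A}(\rho^++\varepsilon\varphi)
=-\int_\sigma\varphi\,\big(L_\eta(\rho,\nabla\rho)-L_\eta(\rho,\nabla\rho')\big)\cdot\frac{\nabla\rho-\nabla\rho'}{|\nabla\rho-\nabla\rho'|}.
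\end{equation}
This is negative because $L$ is strictly convex in $\eta$, a contradiction.
\end{proof}

\subsection{Reflections}
We next check that reflection creates no branch points.

\begin{lemma}\label{corner}
Let $y\in\Gamma$, and let $\pi/\kappa$ be the angle of $\Gamma$ at $y$, where $\kappa=1$ on an open edge. The half-turns about the edges through $y$ generate a group of order $2\kappa$. Near $y$, the images of $\mathcal{P}$ under this group are the $2\kappa$ distinct sectors of a smoothly embedded minimal disk centered at $y$.
\end{lemma}

\begin{proof}
At a vertex, the product of the two half-turns is a rotation by $2\pi/\kappa$, which gives the order of the group. Identify a neighborhood of $f^{-1}(y)$ in $\overline{D}$ conformally with the sector $\{|\zeta|<1,\ 0\leq\arg\zeta\leq\pi/\kappa\}$, so that $y$ corresponds to $0$. By (b) and (c), repeated reflection extends $f$ to a non-constant, analytic, weakly conformal harmonic map $\hat f$ on $\{|\zeta|<1\}$. Its leading term is harmonic and conformal, so
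\begin{equation}
\hat f(\zeta)=y+\operatorname{Re}(c\,\zeta^d)+O(|\zeta|^{d+1}),\qquad c\in\mathbb{C}^4\setminus\{0\},\quad c\cdot c=0.
\end{equation}
Since $f$ is injective on $\overline{D}$, it suffices to show that $d=1$.

On an open edge this follows from the Hopf lemma for $\ell\circ f$, where $\ell$ is a face function vanishing on the edge. At a vertex, the leading term maps our sector onto a sector of opening $d\pi/\kappa$ in a $2$-plane $E\subset T_y\mathbb{S}^3$. Two independent face functions vanish at $y$, so one of them is not identically zero on $E$. It is nonnegative on the image sector, whence $d\pi/\kappa\leq\pi$. The opening therefore equals the angle between the two bounding rays. These are tangent to the edges of $\Gamma$, so $d\pi/\kappa=\pi/\kappa$.
\end{proof}

Define
\begin{equation}
\Sigma=\tilde{\xi}_{k,m}:=\bigcup_{g\in G}g(\mathcal{P})=\bigcup_{j\text{ even}}h^j(\mathcal{P}),
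\end{equation}
where the last equality is Proposition \ref{invariant}. We claim that $\Sigma$ is a smoothly embedded minimal surface with boundary $C$.

By $G$-invariance it is enough to work near a point $y\in\mathcal{P}$. If $y\notin\Gamma$, then no other patch contains $y$, by Lemma \ref{count}(1). If $y\in\Gamma$, then for the same reason a patch can contain $y$ only on its boundary hexagon. So at most $1$, $2$ or $2n$ patches contain $y$, in the three cases of Lemma \ref{count}(2). The half-turns $r_l$ about the edges $A_lB_l$ belong to $G$, and by Lemma \ref{corner} they already produce $1$, $2$ or $2n$ distinct patches through $y$, counting $\mathcal{P}$. There are thus no others. Near $y$, the set $\Sigma$ is the disk of Lemma \ref{corner} if $y\notin C$, and it is a half of that disk, bounded by $C$, if $y\in C$.

The hexagons cover $C$, so this proves the claim and item (i). Every patch meets $C$, so $\Sigma$ is connected. The hexagons also cover all the segments $A_lB_l$. Since $A_{l+N}=-A_l$ and $B_{l+N}=B_l$, these pair up into the $N$ half great circles $A_lB_lA_{l+N}$ required in item (v).

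\subsection{Genus and Euler number}
The circuit \eqref{hexagon} runs along its two edges on $C$, namely $A_0A_1$ and $A_{m+1}A_m$, in opposite directions of $C$. An orientation of $\Sigma$ would orient $\partial\mathcal{P}$ so that both agree with the orientation of $\partial\Sigma=C$. Hence $\Sigma$ is non-orientable.

The patches divide $\Sigma$ into $N$ faces, with $4N$ edges and $2N+m$ vertices. So
\begin{equation}
\chi(\Sigma)=m-N=-mk,\qquad\genus(\Sigma)=mk+1.
\end{equation}

The patch containing $A_lA_{l+1}$ lies in $h^l(T)$ or in $h^{l-m}(T)$. In either case the conormal $\nu$ maps the arc $A_lA_{l+1}$ into the arc $B_lB_{l+1}$. Also $\nu(A_l)=B_l$, because $A_lB_l\subset\Sigma$. Thus $\nu$ has net rotation $2\pi/m$ along each of the $2N$ arcs, and $e(\Sigma)=2N/m=2(k+1)$. This proves item (ii).

\subsection{Area}
The band $\overline{\tau}$ is made of $2N$ congruent strips $\Phi([l,l+1]\times[0,\pi/2])$. The strips with $l=0$ and $l=m$, glued along $B_0B_1$, form a Lipschitz disk in $\mathcal{C}(\Gamma)$. Their inward conormals at $B_s$ are $A_s$ and $A_{s+m}$, which make an angle $\pi/n<\pi$. Pushing the crease in the direction $A_s+A_{s+m}$ near $B_{1/2}$ lowers the area to first order. So this disk has strictly more area than $\mathcal{P}$, and
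\begin{equation}
\Area(\Sigma)=N\Area(\mathcal{P})<\Area(\overline{\tau}),
\end{equation}
which is item (iii).

\subsection{Symmetry and limit}
By definition $G$ preserves $\Sigma$. Conversely, let $g\in O(4)$ preserve $\Sigma$. Then $g$ preserves $C$, so $g(z,w)=(g_1z,g_2w)$ with $g_1,g_2\in O(2)$. Since $\nu\circ g_1=g_2\circ\nu$ and $\nu$ has nonzero degree, $\det g_1=\det g_2$. After composing with $r_0$ if necessary, we may assume that both are rotations. The rotation $g_2$ permutes $\Sigma\cap C^*=\{B_0,\dots,B_{m-1}\}$. As $m$ is odd, after composing with a power of $h^2$ we may assume that $g_2$ is the identity.

Now $g$ preserves $\Sigma\cap\{w\neq0,\ 0<\arg w<2\pi/m\}$, which consists of the interiors of the $n$ patches $h^{2ml}(\mathcal{P})$. The map $(z,w)\mapsto(z/|z|,0)$ takes this set onto the $n$ disjoint, equally spaced arcs
\begin{equation}
\{A_s\;|\;2ml<s<2ml+m+1\},\qquad l=0,\dots,n-1.
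\end{equation}
So $g_1$ is a rotation by a multiple of $2\pi/n$, and $g$ is a power of $h^{2m}\in G$. This proves item (iv).

Finally, fix $k$. By (iii), any sequence of the surfaces $\tilde{\xi}_{k,m}$ with $m\to\infty$ has a subsequence converging to a varifold $V$ of mass at most $\Area(\overline{\tau})$. This varifold is stationary away from $C$. It suffices to identify $V$.

The segments $A_lB_l$ become dense in $\overline{\tau}$, so each $y\in\overline{\tau}\setminus C$ is a limit of points of the surfaces. By the monotonicity formula, the closed ball of radius $r<\operatorname{dist}(y,C)$ about $y$ has $\|V\|$-measure at least $\pi\sin^2r$. Differentiating measures along the smooth surface $\overline{\tau}\setminus(C\cup C^*)$ gives $\|V\|\geq\mathcal{H}^2|_{\overline{\tau}}$. The mass bound then forces equality.

It remains to identify the tangent planes. Let $\psi$ be a local defining function for $\overline{\tau}\setminus(C\cup C^*)$ and let $\varphi\geq0$ be a cutoff. Since $\psi=0$ on the support of $\|V\|$, stationarity applied to the field $\varphi\psi\nabla\psi$ reads
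\begin{equation}
\int\varphi(y)\,|\nabla^S\psi(y)|^2\,dV(y,S)=0.
\end{equation}
Hence $S=T_y\overline{\tau}$ for $V$-almost every $(y,S)$, and $V$ is $\overline{\tau}$ with multiplicity one. This gives item (vi), and Theorem \ref{main} follows. \qed

\section{Questions}\label{questions}

In $\mathbb{R}^3$, a convex central projection also yields uniqueness (see \cite{Me}), since one can compare a graph with its dilates. Dilations of $\mathbb{S}^3$ do not preserve minimality, and our proof neither uses nor gives uniqueness. In particular, although we have kept the notation of \cite{BK}, we have not shown that $\mathcal{P}$ is the same disk as the one chosen there. This would follow from a positive answer to:

\begin{question}
Is $\mathcal{P}$ the only minimal disk in $T$ with boundary $\Gamma$?
\end{question}

\end{document}
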